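\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{deftn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cw}{\mathcal{C}_w}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
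\newcommand{\bj}{\mathbf{j}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rg}{R\text{-gmod}}

\title{\Large\bf COMPATIBLE SEEDS IN MONOIDAL CATEGORIFICATIONS OF CLUSTER ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casbi conjectured that whenever the simple objects of a monoidal categorification of a cluster algebra are ordered in a way that respects tensor products, the dominance order of some seed is compatible with this ordering. We prove the conjecture for all cluster algebras of finite type, and we disprove it for every pointed categorification of infinite type. For the category $\Rg$ of type $A_n$, it thus holds for all orderings if and only if $n\le 4$. It also fails for the natural ordering of the coherent Satake category of $GL_d$, $d\ge2$. For the lexicographic ordering of highest words, on the other hand, we construct a compatible seed in every category $\Cw$ of every symmetric Kac--Moody type, for every ordering of the simple roots.
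\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by the variables of a family of seeds which are obtained from one another by mutations. Each seed $((x_1,\dots,x_m),B)$ determines Laurent monomials $\hy_j=\prod_i x_i^{b_{ij}}$, and these govern the expansions of all other cluster variables \cite{FZ4}. They also define Qin's \emph{dominance order} \cite{Q}: one Laurent monomial dominates another if their quotient is a product of $\hy_j$'s.

A monoidal categorification, as introduced by Hernandez and Leclerc \cite{HL}, realizes a cluster algebra as the Grothendieck ring of a monoidal category in such a way that cluster monomials are classes of simple objects. The first examples came from quantum affine algebras. Kang, Kashiwara, Kim and Oh \cite{KKKO} obtained one for each element $w$ of the Weyl group of a symmetric Kac--Moody algebra, namely a subcategory $\Cw$ of the category $\Rg$ of finite-dimensional graded modules over a quiver Hecke algebra. Cautis and Williams \cite{CW} obtained another from the coherent Satake category of $GL_d$. In these examples the simple objects are usually ordered so that a tensor product of two simple objects has a greatest constituent, which depends monotonically on the factors. We call such an ordering \emph{admissible}.

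Casbi \cite{C1} compared the two kinds of orderings. Given an admissible ordering, he attached a generalized parameter $\hmu_j$ to each $\hy_j$, and called a seed \emph{compatible} when all its $\hmu_j$ have the same sign. For such a seed, the parameter of any cluster variable is determined by its $g$-vector and its $F$-polynomial.

\begin{conj}[{\cite[Conjecture 4.10]{C1}}]\label{conj}
A monoidal categorification of a cluster algebra, equipped with an admissible ordering, has a compatible seed.
\end{conj}

The main theorem of \cite{C1} verifies this for $\Rg$ in type $A_n$, with the lexicographic ordering of the dominant words of Kleshchev and Ram \cite{KR}. Kashiwara and Kim \cite{KK} then related $g$-vectors to cuspidal decompositions for the seed of $\Cw$ attached to a reduced expression of $w$. Using this, Casbi \cite{C2} extended his theorem to categories $\Cw$ of types $ADE$, with a fixed ordering of the letters in type $E$. That argument describes the simple objects of $\Cw$ by the Lyndon words of the inversions of $w$. This description is valid when the inversions form an initial segment of the Lyndon ordering, but not in general (Example~\ref{exA2}).

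Our first result settles the conjecture. We call a categorification \emph{pointed} if the exchange matrix has full rank and, in each seed, the simple objects have pairwise distinct leading terms for the dominance order (Definition~\ref{defpointed}). All the categories $\Cw$ are pointed \cite{KK}.

\begin{thm}[cf.\ Theorems~\ref{thmfinite} and~\ref{thminfinite}]\label{introA}
Let $\C$ be a monoidal categorification of a cluster algebra $\A$.
\begin{enumerate}[(i)]
\item If $\A$ is of finite type, every admissible ordering has a compatible seed.
\item If $\A$ is of infinite type and $\C$ is pointed, some admissible total ordering has no compatible seed.
\end{enumerate}
\end{thm}

In particular the conjecture is false for $\Rg$ in type $A_n$, $n\ge5$. The orderings in (ii) are obtained as limits, but the failure also occurs for a natural ordering. The next result answers the question raised in \cite[Section 7.2]{C1}.

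\begin{thm}[cf.\ Theorem~\ref{thmSatake}]
Let $d\ge2$. The coherent Satake category of $GL_d$ has no compatible seed for any admissible ordering that refines the strict inclusion of supports.
\end{thm}

These results leave open the case of the lexicographic ordering, which is the subject of Casbi's theorem. We prove that case with no restriction on the symmetric Cartan matrix, on $w$, or on the ordering of the letters. Below, $D(\cdot,\cdot)$ denotes a unipotent minor.

\begin{thm}[cf.\ Theorems~\ref{thmchain} and~\ref{mainthm}]\label{introC}
Let $\g$ be a symmetric Kac--Moody algebra with any total ordering of its simple roots, and let $w$ be an element of length $r$ of its Weyl group. The lexicographic ordering of highest words is an admissible ordering of $\Cw$. It determines a chain $e=v_0<v_1<\dots<v_r=w$ in the Bruhat order, and the irreducible factors of the minors $D(w\rho,v_k\rho)$, $0\le k<r$, form the cluster of a compatible seed. If there is at least one unfrozen variable, there are exactly two compatible seeds.
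\end{thm}

The chain need not come from a reduced expression, and it can happen that no seed attached to a reduced expression of $w$ is compatible (Example~\ref{exKron}).

\medskip

The proof of Theorem~\ref{introA} treats the $\hmu_j$ as a tropical point in the sense of Fock and Goncharov \cite{FG}. Part (ii) combines the orderings behind the cluster valuations of Fujita and Oya \cite{FO} with a compactness argument in the spirit of Sikora \cite{Si}. For Theorem~\ref{introC}, we attach a Borel-like subalgebra of $\g$ to each final segment of the set of Lyndon words. This takes the place of the convexity of Lyndon orderings; see \cite{Le} for finite type and \cite{ET} for affine type. We study the action of this subalgebra on a Schubert cell by a recursion modelled on that of Deodhar \cite{De}. The resulting chain is an analogue of Dyer's increasing chain for a reflection ordering \cite{Dy}.

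Sections~\ref{seccluster} and~\ref{secKLR} collect the known results that we use. Section~\ref{secgeneral} treats arbitrary orderings and the coherent Satake category. In Section~\ref{secwords} we construct the chain $(v_k)$, and in Section~\ref{secseed} we construct the compatible seed. Section~\ref{secfurther} lists some questions that remain.

\section{Cluster algebras and their monoidal categorifications}\label{seccluster}

In this section we fix notation and recall the definition of a compatible seed.

\subsection{Cluster algebras}

Let $\A$ be a cluster algebra of geometric type. A seed $t$ consists of a cluster $(x_1,\dots,x_m)$, in which $x_{n+1},\dots,x_m$ are frozen, and an $m\times n$ matrix $B=(b_{ij})$ with skew-symmetric principal part. We add a superscript $t$ when necessary. Frozen variables may be inverted or not, and they may occur in cluster monomials. Seeds are counted up to relabelling. We say that $\A$ is of \emph{finite type} if it has finitely many seeds, and of \emph{full rank} if $B$ has rank $n$.

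Put $[a]_+=\max(a,0)$. Mutation in direction $k$ replaces $x_k$ by $x_k^{-1}(1+\hy_k)\prod_i x_i^{[-b_{ik}]_+}$, and by \cite{FZ4} it acts on the $\hy_j$ as follows:
\begin{equation}\label{ymut}
\hy_k\mapsto\hy_k^{-1},\qquad \hy_j\mapsto\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
The tropical form of this rule is
\begin{equation}\label{tropmut}
p_k\mapsto-p_k,\qquad p_j\mapsto p_j+[b_{kj}]_+\,p_k-b_{kj}[p_k]_+\quad(j\ne k).
\end{equation}
A \emph{solution} of \eqref{tropmut} in a partially ordered abelian group is a family $(p_j^t)$ of elements, each comparable with $0$, which obeys this rule at every mutation. A solution is determined by its values at one seed. The rule is invariant under $(B,p)\mapsto(-B,-p)$.

\begin{thm}\label{thmcg}
\begin{enumerate}[(i)]
\item Fix a seed $t$, order $\Z^n$ componentwise, and let $(\varepsilon_j)$ be its standard basis. There is a solution $(-c_j^s)$ of \eqref{tropmut} with $c_j^t=\varepsilon_j$, and all $c^s_j$ are nonzero. If $c_j^s\ge0$ for all $j$, then $s=t$.
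\item If $\A$ is of finite type, then for every solution of \eqref{tropmut} in $\Z$ there is a seed at which all $p_j$ are nonnegative.
\end{enumerate}
\end{thm}

The first part of (i) is the sign-coherence of $c$-vectors \cite{DWZ}; for the second see \cite{BDP,Na}. Part (ii) holds because the $g$-vector of a cluster monomial changes by \eqref{tropmut} when the initial seed is mutated \cite{FZ4,DWZ}, and because the $g$-vector fan is complete in finite type (see \cite{HPS}).

One says that $\A$ has a \emph{reddening sequence} if, in (i), some seed $s$ has $c_j^s\le0$ for all $j$. This property does not depend on $t$ \cite{Mu}.

\subsection{Admissible orderings}

A \emph{monoidal categorification} of $\A$ is an abelian monoidal category $\C$ of finite length, with exact tensor product, together with an isomorphism $K_0(\C)\simeq\A$ under which every cluster monomial is the class of a simple object. For graded categories we set $q=1$ unless stated otherwise. Let $\M$ be the set of classes of simple objects.

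\begin{deftn}
A partial ordering $\le$ of $\M$ is \emph{admissible} if:
\begin{enumerate}[(A)]
\item for all $L,L'\in\M$, the set of constituents of $L\otimes L'$ has a greatest element $L\odot L'$;
\item $L\le L'$ implies $L\odot L''\le L'\odot L''$ for all $L''\in\M$.
\end{enumerate}
\end{deftn}

These are Assumptions A and B of \cite{C1}. By \cite[Section 4.2]{C1}, $(\M,\odot)$ is then a commutative monoid, its Grothendieck group $\G$ is a partially ordered abelian group, and the map $\M\to\G$ preserves the ordering. We write $\G$ additively. For a given seed, let $\mu_i\in\G$ be the image of $x_i$, and put $\hmu_j=\sum_i b_{ij}\mu_i$.

\begin{deftn}[{\cite[Definition 4.7 and Remark 4.8]{C1}}]
A seed is \emph{increasing} if $\hmu_j\ge0$ for all $j$, and \emph{decreasing} if $\hmu_j\le0$ for all $j$. It is \emph{compatible} if it is increasing or decreasing.
\end{deftn}

\begin{deftn}[cf.\ \cite{Q}]\label{defpointed}
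We say that $\C$ is \emph{pointed} if $\A$ has full rank and the following holds in each seed, either for the dominance order or for its opposite: the Laurent expansion of every simple class has a greatest monomial, and distinct simple classes have distinct greatest monomials.
\end{deftn}

\section{Quiver Hecke algebras}\label{secKLR}

In this section we recall what we need about the categories $\Cw$ and about Lyndon words.

\subsection{Unipotent groups and minors}

Let $\g=\n^-\oplus\h\oplus\n$ be the complex Kac--Moody algebra of a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$. We write $e_i,f_i,h_i$ for its generators, $(\cdot,\cdot)$ for its invariant form, $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, and $W$ for the Weyl group with its Bruhat order. Put $\rho=\sum_i\omega_i$ and $Q_\pm=\pm\sum_i\Z_{\ge0}\alpha_i$.

For $w\in W$ we have $\n=\n(w)\oplus\n'(w)$, where $\n(w)$ is the sum of the positive root spaces with roots in $wQ_-$, and $\n'(w)$ is the sum of the others. The roots of $\n(w)$, called the inversions of $w$, are real, and there are $\ell(w)$ of them. Let $N,N(w),N'(w)$ be the corresponding (pro-)unipotent groups. The ring $\CC[N]$ is the graded dual of $U=U(\n)$. We identify the polynomial ring $\CC[N(w)]$ with the ring of right $N'(w)$-invariant functions on $N$.

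Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$th copy of $SL_2$, and put $g_i(z)=\exp(ze_i)\dot s_i$. For $z\neq0$,
\begin{equation}\label{gauss}
g_i(z)=\exp(z^{-1}f_i)\,z^{h_i}\exp(-z^{-1}e_i).
\end{equation}
If $w=s_iw'>w'$, each element of $N(w)$ is uniquely of the form $g_i(z)\,y\,\dot s_i^{-1}$ with $z\in\CC$ and $y\in N(w')$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible highest weight module, with its contravariant form and its extremal vectors $u_{w\lambda}=\dot wu_\lambda$. The \emph{unipotent minors} are the functions
\[
D(w\lambda,v\lambda)(x)=(xu_{w\lambda},u_{v\lambda}),\qquad x\in N.
\]
They are nonzero when $v\le w$.

\subsection{The categories $\Cw$}

Let $R$ be the symmetric quiver Hecke algebra of $\g$ over a field of characteristic zero, with the conventions of \cite{KK}, and let $\circ$ be the convolution product of $\Rg$. If $M$ is an $R(\beta)$-module we write $|M|=\beta$. For a word $\mu=l_1\cdots l_d$ in the alphabet $I$, put $|\mu|=\sum_k\alpha_{l_k}$ and $e_\mu=e_{l_d}\cdots e_{l_1}\in U$. Note the reversal of the letters.

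By \cite{KL,R}, the formula $[M](e_\mu)=\dim e(\mu)M$ identifies the complexified Grothendieck ring of $\Rg$ with $\CC[N]$. The \emph{words of} $\varphi\in\CC[N]$ are those with $\varphi(e_\mu)\ne0$, and the words of a module are those of its class. The graded character $\ch$ is injective on the graded Grothendieck ring. It turns $\circ$ into the quantum shuffle product, in which moving a letter $i$ of the first word past a letter $j$ of the second contributes $q^{-(\alpha_i,\alpha_j)}$.

Following \cite{KKOP1}, let $\C_{w,v}$ be the category of modules $M$ such that, for each word of $M$, all prefixes have weight in $wQ_-$ and all suffixes have weight in $vQ_+$. Put $\Cw=\C_{w,e}$. It is immediate that
\begin{equation}\label{invariance}
[M](U\n'(w))=0\quad\text{and}\quad[M](\n(v)U)=0\qquad\text{for }M\in\C_{w,v}.
\end{equation}
For $v\le w$, the minor $D(w\lambda,v\lambda)$ is the class of a simple module $M(w\lambda,v\lambda)\in\C_{w,v}$ of weight $v\lambda-w\lambda$. This module is \emph{real}, that is, its convolution square is simple \cite{KKKO,KKOP1}.

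\begin{prop}[\cite{TW,KKOP1}]\label{propdec}
Let $v\le w$. Every simple $L\in\Cw$ is the head of $L'\circ L''$ for some simple $L'\in\C_{w,v}$ and $L''\in\C_v$. For $L=M(w\lambda,\lambda)$ one can take $L'=M(w\lambda,v\lambda)$ and $L''=M(v\lambda,\lambda)$.
\end{prop}

The pair $(L',L'')$ comes from the cuspidal decomposition for a convex order beginning with the inversions of $v$. We call it a \emph{$v$-decomposition} of $L$. By adjunction, $L'\boxtimes L''$ embeds in the restriction of $L$.

Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $D_k^j=D(w_k\omega_j,\omega_j)$, and let $k^+$ be the first position after $k$ carrying the letter $i_k$. The seed of this expression \cite{GLS1,KKKO} has variables $x_k=D_k^{i_k}$. Thus $D^j_k$ is the variable at the last occurrence of $j$ in $i_1,\dots,i_k$, or $1$ if there is none. The index $k$ is unfrozen when $k^+$ exists, and then
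\begin{equation}\label{inity}
\hy_k=\frac{D^{i_k}_{k^+}}{D^{i_k}_{k-1}}\prod_{j\ne i_k}\left(\frac{D^j_{k^+}}{D^j_k}\right)^{a_{i_kj}}.
\end{equation}
The resulting cluster algebra has full rank and complexification $\CC[N(w)]$ \cite{GLS1}. Its cluster variables are irreducible polynomials \cite{GLS2}, and it has a reddening sequence \cite[Section 13]{GLS1}, \cite[Section 4]{SW}.

Two simple modules \emph{commute} if their convolution product is simple.

\begin{thm}\label{thmCw}
The category $\Cw$ is a monoidal categorification of this cluster algebra, and it has the following properties.
\begin{enumerate}[(i)]
\item Two simple modules $X$ and $L$, one of which is real, commute if and only if their graded classes satisfy $[L][X]=q^{\Lambda(X,L)}[X][L]$ for some integer $\Lambda(X,L)$. The module $M(w\lambda,\lambda)$ commutes with every simple $L\in\Cw$, and $\Lambda(M(w\lambda,\lambda),L)=(w\lambda+\lambda,|L|)$.
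\item The modules $M_1,\dots,M_r$ of any seed satisfy $\sum_ib_{ij}|M_i|=0$ and $\sum_ib_{ij}\Lambda(M_k,M_i)=-2\delta_{kj}$.
\item In any seed, the Laurent expansion of a simple class has a greatest and a least monomial for the dominance order, and each of the two determines the class. In particular $\Cw$ is pointed.
\item Pairwise commuting cluster monomials are monomials in a single cluster.
\end{enumerate}
\end{thm}

The categorification and (i), (ii) are due to \cite{KKKO}; see also \cite{KKOP2} for the last assertion of (i). Part (iii) is proved in \cite[Section 3]{KK}. For (iv), the cluster variables dividing the given monomials commute pairwise. By \cite[Section 4]{KK}, none of them then occurs in the denominator of another, so by \cite{CL} they belong to one cluster.

\subsection{Lyndon words}

Fix a total ordering of $I$ and order words lexicographically, a word being greater than its proper prefixes. A nonempty word is \emph{Lyndon} if it is smaller than all its nonempty proper suffixes. Every word is uniquely a nonincreasing product of Lyndon words, its \emph{Lyndon factors}. Let $\mu\odot\nu$ be the word whose Lyndon factors are those of $\mu$ together with those of $\nu$.

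\begin{prop}[see \cite{Re,Le,KR}]\label{propLyndon}
\begin{enumerate}[(i)]
\item Two words compare as their sequences of Lyndon factors compare lexicographically.
\item The greatest shuffle of $\mu$ and $\nu$ is $\mu\odot\nu$.
\item The standard bracketings $[\bj]$ of the Lyndon words form a basis of the free Lie algebra on $I$. If $\mu$ has Lyndon factors $\bj_1\ge\dots\ge\bj_p$, then $[\bj_1]\cdots[\bj_p]$ is equal to $\mu$ plus a combination of greater words of the same weight.
\end{enumerate}
\end{prop}

Write $\max\varphi$ for the highest word of a nonzero homogeneous function, and likewise for modules. By (i), $\mu\odot\nu$ is strictly increasing in each argument. Hence, by (ii),
\begin{equation}\label{maxprod}
\max(M\circ M')=\max M\odot\max M'.
\end{equation}

\section{Compatible seeds for arbitrary orderings}\label{secgeneral}

In this section $\C$ is any monoidal categorification of $\A$. We first show that an admissible ordering gives a solution of \eqref{tropmut}, and then use this to decide Conjecture~\ref{conj}.

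\subsection{Mutation of generalized parameters}

Fix an admissible ordering.

\begin{lem}\label{lemG}
For every seed, $\mu_1,\dots,\mu_m$ is a basis of $\G$.
\end{lem}

\begin{proof}
Let $L$ be simple. By the Laurent phenomenon there is $a\in\Z_{\ge0}^m$ such that $x^a[L]$ is a polynomial in the cluster. Its monomials are simple classes, so they are its constituents. Hence $x^a\odot L=x^b$ for some $b\in\Z^m_{\ge0}$, and the $\mu_i$ generate $\G$. If two monomials $x^c$ and $x^d$ have the same image in $\G$, then $x^c\odot L=x^d\odot L$ for some $L$. Multiplying by $x^a$ gives $x^{b+c}=x^{b+d}$, so $c=d$.
\end{proof}

The next statement extends the mutation rule for dominant words of \cite[Section 5.2]{C1} to partial orderings.

\begin{prop}\label{propmut}
The family $(\hmu_j^t)$ is a solution of \eqref{tropmut} in $\G$.
\end{prop}

\begin{proof}
In the exchange relation $x_kx_k'=E_k^++E_k^-$, the monomials $E_k^\pm=\prod_ix_i^{[\pm b_{ik}]_+}$ are simple classes. By (A) they are comparable, and the greater one is $x_k\odot x'_k$. Their difference in $\G$ is $\hmu_k$. So $\hmu_k$ is comparable with $0$, and
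\[
\mu'_k=-\mu_k+\sum_i[-b_{ik}]_+\mu_i+[\hmu_k]_+ .
\]
Mutation changes the signs of the $k$th row and column of $B$, and $b'_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+$ for $i,j\ne k$. Substituting in $\hmu'_j=\sum_ib'_{ij}\mu'_i$ gives \eqref{tropmut}.
\end{proof}

\begin{prop}\label{propunique}
Assume that $\A$ has full rank and that the seed $t$ is compatible.
\begin{enumerate}[(i)]
\item Each $\hmu_j^s$ is a nonzero integer combination of $\hmu_1^t,\dots,\hmu_n^t$ whose coefficients are all nonnegative or all nonpositive. These coefficients depend on the ordering only through whether $t$ is increasing or decreasing.
\item There is at most one increasing seed and at most one decreasing seed.
\item If $t$ is decreasing and $\A$ has a reddening sequence, there is an increasing seed.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $t$ is decreasing. By Lemma~\ref{lemG} the $\hmu_i^t$ are linearly independent. The homomorphism $\Z^n\to\G$, $\varepsilon_i\mapsto-\hmu_i^t$, is therefore injective and order preserving. It sends the solution $(-c_j^s)$ of Theorem~\ref{thmcg}(i) to a solution which agrees with $(\hmu_j^s)$ at $t$, hence everywhere. So the coefficients in (i) are the entries of $c_j^s$.

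It follows that $s$ is decreasing if and only if all $c_j^s\ge0$, which forces $s=t$. Likewise $s$ is increasing if and only if all $c^s_j\le0$, which gives (iii). If $t$ is increasing, apply the same argument to $(-B,-\hmu)$.
\end{proof}

\subsection{Finite and infinite type}

\begin{thm}\label{thmfinite}
If $\A$ is of finite type, every admissible ordering has an increasing seed and a decreasing seed.
\end{thm}

\begin{proof}
Let $S$ be the finite set of strictly positive elements among the $\pm\hmu_j^t$. No nonempty sum of elements of $S$ is zero, and $\G\simeq\Z^m$ by Lemma~\ref{lemG}. Thus $0$ is not in the convex hull of $S$, and there is a homomorphism $\phi:\G\to\Z$ which is positive on $S$. It preserves the sign of every $\hmu_j^t$, so $(\phi(\hmu_j^t))$ is a solution of \eqref{tropmut}. By Theorem~\ref{thmcg}(ii) this solution is nonnegative at some seed, and that seed is increasing. Replacing $(B,\hmu)$ by $(-B,-\hmu)$ gives a decreasing seed.
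\end{proof}

\begin{thm}\label{thminfinite}
Assume that $\C$ is pointed. Then every seed is compatible for some admissible total ordering. If $\A$ is of infinite type, there is an admissible total ordering for which no seed is compatible.
\end{thm}

\begin{proof}
Let $t$ be a seed. The $\hy^t_j$ are multiplicatively independent, so the order used in Definition~\ref{defpointed} can be refined to a total group ordering of the Laurent monomials of $t$. Let $\le_t$ be the total ordering of $\M$ obtained by comparing leading monomials. As these are pairwise distinct, the leading monomial of a product $[L][L']$ is that of its greatest constituent $L\odot_tL'$. So $\odot_t$ multiplies leading monomials. Hence $\le_t$ is admissible and $t$ is compatible for it.

Now suppose that the set of seeds is infinite, and choose a non-principal ultrafilter $\mathcal F$ on it. Define
\[
L\le L'\iff\{t: L\le_tL'\}\in\mathcal F .
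\]
On any finite subset of $\M$, the relation $\le$ coincides with $\le_t$ for a set of seeds $t$ belonging to $\mathcal F$. Each instance of the axioms of a total ordering, of (A) and of (B) involves only finitely many simple objects. So $\le$ is an admissible total ordering.

Suppose that a seed $s$ is compatible for $\le$. For any admissible ordering, $\hmu_j^s$ is nonzero by Lemma~\ref{lemG}, and its sign is decided by comparing the monomials $E_j^+$ and $E_j^-$ of $s$. Hence $s$ is compatible for $\le_t$ for infinitely many $t$. For such $t$, Proposition~\ref{propunique}(i) leaves only two possibilities for the signs of all the generalized parameters in all the seeds. By Proposition~\ref{propunique}(ii), each possibility allows at most two compatible seeds, and $t$ is one of them. So there are at most four such $t$, a contradiction.
\end{proof}

\begin{cor}
Conjecture~\ref{conj} holds for all admissible orderings of $\Cw$ if and only if $\CC[N(w)]$ is of finite cluster type. If $\g$ is simple of type $ADE$, it holds for all admissible orderings of $\Rg$ if and only if $\g$ is of type $A_n$ with $n\le4$.
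\end{cor}

\begin{proof}
The category $\Cw$ is pointed by Theorem~\ref{thmCw}(iii). We have $\Rg=\C_{w_0}$, and $\CC[N]$ is of finite cluster type exactly in the stated cases \cite{BFZ}.
\end{proof}

\subsection{The coherent Satake category}

Let $\C$ be the coherent Satake category of $GL_d$, $d\ge2$. We use the following facts from \cite{CW}. The simple objects $\PP_{\lambda^\vee,\mu}$ are indexed by dominant pairs, and the support of $\PP_{\lambda^\vee,\mu}$ is the closure of the orbit $\mathrm{Gr}^{\lambda^\vee}$. Every constituent of $\PP_{\lambda_1^\vee,\mu_1}*\PP_{\lambda_2^\vee,\mu_2}$ has coweight at most $\lambda_1^\vee+\lambda_2^\vee$, and some constituent has exactly this coweight \cite[Proposition 2.6]{CW}.

The category $\C$ categorifies a cluster algebra of full rank. The initial cluster consists of objects $\PP_{k,l}$ with $1\le k\le d$ and $l\in\{0,1\}$, where $\PP_{k,l}$ is supported on a Grassmannian of dimension $k(d-k)$. Up to replacing $B$ by $-B$, which does not affect compatibility,
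\begin{equation}\label{satakey}
\hy_{(1,0)}=[\PP_{1,1}]^2/[\PP_{2,1}],\qquad\hy_{(1,1)}=[\PP_{2,0}]/[\PP_{1,0}]^2 .
\end{equation}

\begin{thm}\label{thmSatake}
Consider an admissible ordering such that $\PP_{\lambda_1^\vee,\mu_1}<\PP_{\lambda_2^\vee,\mu_2}$ whenever $\lambda_1^\vee<\lambda_2^\vee$, for instance the lexicographic ordering of \cite[Section 7.2]{C1}. Then no seed is compatible.
\end{thm}

\begin{proof}
By the hypothesis, coweights add under $\odot$. The dimension of $\mathrm{Gr}^{\lambda^\vee}$ is linear in $\lambda^\vee$, so the dimension of the support defines a homomorphism $h:\G\to\Z$. In an exchange relation, the support of the greater of $E_k^\pm$ contains that of the other. Hence $h(\hmu_k)>0$ implies $\hmu_k>0$, and $h(\hmu_k)<0$ implies $\hmu_k<0$.

Call a pair $(j,k)$ of unfrozen indices of a seed \emph{balanced} if $b_{kj}=2$, $h(\hmu_j)=2$ and $h(\hmu_k)=-2$. Since $2(d-1)-2(d-2)=2$, equation \eqref{satakey} gives a balanced pair $(j,k)$ in the initial seed. Put $\delta=\hmu_j+\hmu_k$. By \eqref{tropmut}, after mutation at $j$ or at $k$ the pair $(k,j)$ is balanced, with parameters
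\[
(\hmu_j+\delta,\ \hmu_k-\delta)\qquad\text{or}\qquad(\hmu_j-\delta,\ \hmu_k+\delta)
\]
respectively. By iteration, for every $a\in\Z$ the element $\hmu_j+a\delta$ is positive and is the parameter of some $\hy$-variable.

Suppose that $t$ is compatible. By Proposition~\ref{propunique}(i), the coordinates of all the $\hmu_j+a\delta$ with respect to the independent elements $\hmu_i^t$ are nonnegative if $t$ is increasing, and nonpositive if $t$ is decreasing. As $a$ ranges over $\Z$, this forces $\delta=0$. But $\hmu_j$ and $\hmu_k$ are independent, by Lemma~\ref{lemG} and the full rank of $B$.
\end{proof}

\section{Highest words in the categories $\Cw$}\label{secwords}

We return to the setting of Section~\ref{secKLR}. In this section we show that only $\ell(w)$ Lyndon words occur as factors of highest words in $\Cw$, and that cutting a highest word between two of them amounts to a $v$-decomposition.

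\subsection{Polarizations attached to Lyndon words}

\begin{deftn}
A \emph{polarization} is a Lie subalgebra $\q\subset\g$ which contains $\h$ and, for every real root $\beta$, exactly one of the root spaces $\g_\beta$ and $\g_{-\beta}$.
\end{deftn}

Let $\UU$ be a final segment of the ordered set of Lyndon words. Call a word \emph{high} if at least one of its Lyndon factors, equivalently the first one, belongs to $\UU$. Let $J\subset U$ be the span of the $e_\mu$ with $\mu$ high. Let $\p\subset\n$ be the span of the images of the brackets $[\bj]$, $\bj\in\UU$, under the anti-homomorphism $\mu\mapsto e_\mu$. Let $\p^\perp$ be the orthogonal of $\p$ in $\n^-$, let $\theta$ be the Chevalley involution, and put $\m=\theta(\p^\perp)$.

\begin{lem}\label{lempol}
The spaces $\p$ and $\m$ are subalgebras, $\n=\m\oplus\p$, and $J=U\p$. Moreover $\theta(\p)\oplus\h\oplus\m$ is a polarization.
\end{lem}

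\begin{proof}
By Proposition~\ref{propLyndon}(i), a word greater than a high word is high. So the high words span a right ideal of the free associative algebra. By Proposition~\ref{propLyndon}(iii), this ideal has a basis formed by the nonincreasing products $[\bj_1]\cdots[\bj_p]$ with $\bj_1\in\UU$. Its intersection with the free Lie algebra is a Lie subalgebra, and is spanned by the $[\bj]$ with $\bj\in\UU$. Hence $\p$ is a subalgebra and $J=U\p$. The Poincar\'e--Birkhoff--Witt theorem gives $J\cap\n=\p$.

We next show that $\p^\perp$ is a subalgebra. Let $\delta$ be the standard cobracket of $\bb=\h\oplus\n$ (see \cite[Sections 1.3 and 6.2]{CP}), normalized by $\delta(e_i)=h_i\otimes e_i-e_i\otimes h_i$. For $x\in\n$ and $y,y'\in\n^-$, the number $(\delta(x),y\otimes y')$ is a fixed nonzero multiple of $(x,[y,y'])$. The cobracket extends to $U(\bb)$ by the rule $\delta(xx')=\delta(x)\Delta(x')+\Delta(x)\delta(x')$, where $\Delta$ is the coproduct.

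Let $\pi:U(\bb)\to U$ be the projection along $U(\bb)\h$, and put $\delta_0=(\pi\otimes\pi)\delta$. The rule above shows that $\delta_0(e_\mu)$ is a combination of tensors $e_\nu\otimes e_{\nu'}$ such that $\mu$ is a shuffle of $\nu$ and $\nu'$. For these we have $\mu\le\nu\odot\nu'$, so if $\mu$ is high then $\nu$ or $\nu'$ is high. Therefore
\[
\delta_0(\p)\subset(J\otimes U+U\otimes J)\cap(\n\otimes\n)=\p\otimes\n+\n\otimes\p ,
\]
which gives $[\p^\perp,\p^\perp]\subset\p^\perp$.

For $x,x'\in\p$ and $y,y'\in\p^\perp$ we now have $(x',[x,y])=([x',x],y)=0$ and $([x,y],y')=(x,[y,y'])=0$. So $\p\oplus\h\oplus\p^\perp$ is a subalgebra, and so is its image $\theta(\p)\oplus\h\oplus\m$ under $\theta$. Finally, $\p$ and $\m$ are graded and defined over $\mathbb R$, and $(x,\theta x)\ne0$ for every nonzero root vector $x$ defined over $\mathbb R$ \cite[Theorem 11.7]{Kac}. Hence $\p\cap\m=0$, and $\n=\m\oplus\p$ by comparing dimensions in each root space. The last assertion follows because real root spaces are one-dimensional.
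\end{proof}

\subsection{Polarizations and Schubert cells}

Put $Z_w=Nu_{w\rho}\subset V(\rho)$. This orbit lies in a finite-dimensional $N$-module and is isomorphic to $N/N'(w)$, so its coordinate ring is $\CC[N(w)]$.

\begin{lem}\label{lemorbit}
Let $\q$ be a polarization, $\m=\q\cap\n$ and $w\in W$. There is $v\le w$ such that $\n(v)\subset\m$ and such that, for generic $\xi\in Z_w$, the space $\m\xi$ is equal to $\n(v)\xi$ and has dimension $\ell(v)$.
\end{lem}

\begin{proof}
We first construct $v\le w$ with $\n(v)\subset\m$ and $\dim\m\xi\le\ell(v)$ for all $\xi\in Z_w$, by induction on $\ell(w)$. If $w=e$, take $v=e$. Otherwise write $w=s_iw'>w'$. Every point of $Z_w$ is of the form $\xi=g_i(z)\xi'$ with $\xi'\in Z_{w'}$.

\smallskip
{\bf First case: $e_i\in\q$.} The polarization $\q'=\Ad(\dot s_i^{-1})\q$ does not contain $e_i$. Put $\m'=\q'\cap\n$, and let $v'$ be given by induction for $(\q',w')$. As $e_i\notin\n(v')$, the element $v=s_iv'$ has length $\ell(v')+1$. We have $v\le w$ and $\n(v)=\CC e_i\oplus\Ad(\dot s_i)\n(v')\subset\m$. Since $\exp(ze_i)$ normalizes $\m$,
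\[
\Ad(g_i(z)^{-1})\m=\Ad(\dot s_i^{-1})\m\subset\CC f_i\oplus\m'.
\]
Hence $\dim\m\xi\le1+\dim\m'\xi'\le\ell(v)$.

\smallskip
{\bf Second case: $f_i\in\q$.} Let $v$ be given by induction for $(\q,w')$. As $e_i\notin\m$, we have $[f_i,\m]\subset\m$. So $\exp(z^{-1}f_i)z^{h_i}$ normalizes $\m$, and for $z\ne0$ equation \eqref{gauss} gives
\[
\dim\m\xi=\dim\m\exp(-z^{-1}e_i)\xi'\le\ell(v),
\]
because $Z_{w'}$ is stable under $N$. The bound extends to $z=0$ by semicontinuity.

\smallskip
It remains to see that $\dim\n(v)\xi=\ell(v)$ for generic $\xi$. Since $v\le w$, a generic $\xi$ satisfies $(\xi,u_{v\rho})\ne0$. Then $\dot v^{-1}\xi$ has a nonzero component on $u_\rho$. For $0\ne x\in\n(v)$, the element $\Ad(\dot v^{-1})x$ is a sum of nonzero root vectors $f_\gamma\in\g_{-\gamma}$ for distinct positive real roots $\gamma$. Choose $\gamma$ of minimal height. The component of $\dot v^{-1}x\xi$ of weight $\rho-\gamma$ is a nonzero multiple of $f_\gamma u_\rho\ne0$. So $x\xi\ne0$.
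\end{proof}

\begin{prop}\label{propcut}
Let $\UU$ be a final segment of Lyndon words, and let $v\le w$ be given by Lemma~\ref{lemorbit} for the polarization of Lemma~\ref{lempol}. Let $L\in\Cw$ be simple, with $v$-decomposition $(L',L'')$. Then all Lyndon factors of $\max L'$ belong to $\UU$, no Lyndon factor of $\max L''$ belongs to $\UU$, and $\max L$ is the concatenation $(\max L')(\max L'')$.
\end{prop}

\begin{proof}
Since $\n(v)\subset\m$ and $\n=\m\oplus\p$, no inversion of $v$ is a weight of $\p$. So $\p\subset\n'(v)$. By \eqref{invariance}, $[L'']$ vanishes on $J=U\p$, that is, $L''$ has no high word.

Now consider $\varphi=[L']$. By \eqref{invariance} it is a function on $Z_w$ whose differential at each $\xi$ vanishes on $\n(v)\xi$. By Lemma~\ref{lemorbit} the differential vanishes on $\m\xi$ for generic $\xi$, hence for all $\xi$. This means that $\varphi(\m U)=0$.

Write $\max\varphi=\mu\nu$, where $\mu$ is the product of the Lyndon factors lying in $\UU$, and define $\psi(x)=\varphi(xe_\mu)$ for $x\in U$. The highest word of $\psi$ is $\nu$, which is not high. So $\psi(U\p)=0$. We also have $\psi(\m U)=0$. As $U=U(\m)U(\p)$, the function $\psi$ is constant, and $\nu$ is empty.

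Finally, $L$ is a quotient of $L'\circ L''$, so $\max L\le\max L'\odot\max L''=(\max L')(\max L'')$. This concatenation is a word of $L$, because $L'\boxtimes L''$ embeds in the restriction of $L$.
\end{proof}

\subsection{A chain in the Bruhat order}

\begin{thm}\label{thmchain}
Let $r=\ell(w)$. There are Lyndon words $\bj_1<\dots<\bj_r$, whose weights $\beta_k=|\bj_k|$ are real roots, and a chain $e=v_0<v_1<\dots<v_r=w$ with $v_k=s_{\beta_k}v_{k-1}$, having the following properties.
\begin{enumerate}[(i)]
\item The highest word of every simple $L\in\Cw$ has the form $\bj_r^{c_r}\cdots\bj_1^{c_1}$. If $(L',L'')$ is a $v_k$-decomposition of $L$, then $\max L'=\bj_r^{c_r}\cdots\bj_{k+1}^{c_{k+1}}$ and $\max L''=\bj_k^{c_k}\cdots\bj_1^{c_1}$.
\item For $L=M(w\lambda,v_k\lambda)$, the exponent $c_l$ is $(v_{l-1}\lambda,\beta_l)$ if $l>k$, and $0$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
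Write $\max M(w\rho,\rho)=\bj_p^{a_p}\cdots\bj_1^{a_1}$, with Lyndon words $\bj_1<\dots<\bj_p$ and all $a_k>0$. Let $\UU$ be a final segment which omits exactly the first $k$ of these words, and let $v$ be as in Proposition~\ref{propcut}. Applying that proposition to $M(w\rho,\rho)$ and using Proposition~\ref{propdec}, we obtain
\[
\max M(v\rho,\rho)=\bj_k^{a_k}\cdots\bj_1^{a_1},\qquad\text{hence}\qquad\rho-v\rho=\sum_{l\le k}a_l|\bj_l| .
\]
So $v$ depends only on $k$, and we denote it by $v_k$. These elements are distinct, $v_0=e$ and $v_p=w$. The same argument, with $v_k$ in place of $w$ and $\UU=\{\bj\ge\bj_k\}$, produces an element $v\le v_k$ with $v\rho=v_{k-1}\rho$. Thus $v_{k-1}<v_k$.

When $\UU$ changes from $\{\bj\ge\bj_k\}$ to $\{\bj>\bj_k\}$, only the bracket $[\bj_k]$ is removed from the spanning set of $\p$. So $\m$ grows by at most one dimension, and Lemma~\ref{lemorbit} gives $\ell(v_k)\le\ell(v_{k-1})+1$. Equality must hold. Consequently $p=r$, and the image of $[\bj_k]$ in $\n$ is nonzero, so that $|\bj_k|$ is a root. Moreover $v_k=s_\beta v_{k-1}$ for a positive real root $\beta$, and $a_k|\bj_k|=v_{k-1}\rho-v_k\rho$ is a multiple of $\beta$. Hence $|\bj_k|=\beta$.

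If a Lyndon word $\bj'$ is none of the $\bj_k$, the segments $\{\bj\ge\bj'\}$ and $\{\bj>\bj'\}$ give the same element $v$. By Proposition~\ref{propcut}, $\bj'$ is then a factor neither of $\max L'$ nor of $\max L''$, so it is not a factor of $\max L$. This proves the first assertion of (i), and the second is Proposition~\ref{propcut}.

For $L=M(w\lambda,\lambda)$, part (i) and Proposition~\ref{propdec} give $\sum_{l\le k}c_l\beta_l=\lambda-v_k\lambda$ for all $k$. So $c_l=(v_{l-1}\lambda,\beta_l)$, and (ii) follows from (i).
\end{proof}

\begin{ex}\label{exA2}
In type $A_2$, take $1<2$ and $w=s_2s_1$. The only word of $M(w\omega_1,\omega_1)$ is $21$, whose Lyndon factors are $2$ and $1$. The chain is $e<s_1<s_2s_1$, and the root $\beta_1=\alpha_1$ is not an inversion of $w$.
\end{ex}

\section{A compatible seed for $\Cw$ in Kac--Moody type}\label{secseed}

\subsection{Statement of the main theorem}

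We keep the notation of Theorem~\ref{thmchain}. Recall that $\g$ is any symmetric Kac--Moody algebra, and that $w\in W$ and the ordering of $I$ are arbitrary.

\begin{thm}\label{mainthm}
\begin{enumerate}[(i)]
\item Comparing highest words defines an admissible total ordering of the simple objects of $\Cw$.
\item The irreducible factors of the minors $D(w\rho,v_k\rho)$, $0\le k<r$, form the cluster of a seed. This seed is decreasing, hence compatible.
\item If there is at least one unfrozen variable, there is exactly one other compatible seed, and it is increasing.
\end{enumerate}
\end{thm}

For $w=w_0$ in type $A_n$ with the natural ordering of $I$, the increasing seed is therefore the seed $\mathcal S_0^n$ of \cite[Theorem 6.2]{C1}.

We prove in the next two subsections that the minors $D(w\lambda,v\lambda)$ are cluster monomials, and we compute how they $q$-commute with other simple modules. The signs of the $\hmu_j$ will then follow from Theorem~\ref{thmCw}(ii).

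\subsection{Unipotent minors as cluster monomials}

The following proposition is closely related to the construction of seeds for Richardson varieties by M\'enard \cite{Me} and Bao and Ye \cite{BY}, and a version of it is contained in the work of Bi \cite{Bi}. We include a direct proof. It uses a mutation sequence from \cite[Section 13]{GLS1} and quasi-homomorphisms in the sense of Fraser \cite{Fr}.

\begin{prop}\label{propminor}
For $v\le w$ and $\lambda$ dominant, $D(w\lambda,v\lambda)$ is a cluster monomial of $\CC[N(w)]$.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$, the case $w=e$ being trivial. Put $i=i_1$ and $w'=s_iw$. Objects attached to the expression $w'=s_{i_2}\cdots s_{i_r}$ carry a prime, and positions keep their numbers. Define two homomorphisms from $\CC[N(w')]$ to the function field of $N(w)$ by
\[
(\sigma_1\varphi)(g_i(z)y\dot s_i^{-1})=\varphi(y),\qquad(\sigma_2\varphi)(g_i(z)y\dot s_i^{-1})=\varphi(\exp(-z^{-1}e_i)y).
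\]
Let $k\ge1$, and let $\zeta\in W\lambda$ satisfy $(\zeta,\alpha_i)\ge0$. Then $e_iu_\zeta=0$ and $f_iu_{s_i\zeta}=0$. Using the contravariance of the form and \eqref{gauss}, we get
\begin{equation}\label{sigma}
\sigma_1D(s_iw_k\lambda,\zeta)=D(w_k\lambda,s_i\zeta),\qquad\sigma_2D(s_iw_k\lambda,\zeta)=z^{-(\zeta,\alpha_i)}D(w_k\lambda,\zeta).
\end{equation}
In particular $z=x_1$.

Let $t'$ be a seed for $w'$ with set of unfrozen indices $K$, and let $t$ be a seed for $w$. We say that $\sigma$ \emph{matches} $t'$ with $t$ if $K$ can be identified with a set of unfrozen indices of $t$ so that
\[
\sigma(\hy'_k)=\hy_k\ \text{ and }\ \sigma(x'_k)\in x_kP\quad(k\in K),\qquad\sigma(x'_k)\in P\quad(k\text{ frozen in }t').
\]
Here $P$ is the group generated by the variables of $t$ with indices outside $K$. In this situation the two exchange matrices agree on $K\times K$. By the mutation formulas, $\sigma$ then also matches the seeds obtained from $t'$ and $t$ by any common sequence of mutations in $K$. So $\sigma$ sends every cluster monomial to a Laurent monomial in a cluster which contains the generators of $P$.

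\smallskip
{\bf The map $\sigma_2$.} By \eqref{sigma}, $\sigma_2(D'^j_k)=x_1^{-\delta_{ij}}D^j_k$ for $k\ge1$. The powers of $x_1$ cancel in \eqref{inity}. So $\sigma_2$ matches the two initial seeds, with $x_1\in P$.

\smallskip
{\bf The map $\sigma_1$.} Let $1=k_1<\dots<k_p$ be the positions of the letter $i$. Put
\[
A_s=D^i_{k_s},\qquad\tilde A_s=D(w_{k_s}\omega_i,s_i\omega_i),\qquad\Pi_s=\prod_{j\ne i}(D^j_{k_s})^{-a_{ij}},
\]
and $A_0=1$. Note that $\tilde A_1=\Pi_1=1$. By \eqref{sigma}, $\sigma_1(D'^i_{k_s})=\tilde A_s$ and $\sigma_1(D'^j_k)=D^j_k$ for $j\ne i$. The determinantal identity \cite[Proposition 9.2.1]{KKKO} reads $A_s\tilde A_{s+1}=A_{s+1}\tilde A_s+\Pi_{s+1}$. In other words,
\[
Y_s:=\frac{A_{s+1}\tilde A_s}{\Pi_{s+1}}\qquad\text{satisfies}\qquad1+Y_s=\frac{A_s\tilde A_{s+1}}{\Pi_{s+1}} .
\]
Mutate the initial seed successively at $k_1,\dots,k_{p-1}$. We claim that just before the $s$th mutation, the $\hy$-variable at $k_s$ is $Y_s$. If this holds for $s$, then by \eqref{ymut} the $s$th mutation has the following effects, and no others:
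\begin{itemize}
\item it replaces $A_s$ by $\tilde A_{s+1}$ and inverts $Y_s$;
\item it multiplies the $\hy$-variables at $k_{s-1}$ and $k_{s+1}$, when they exist, by $1+Y_s$;
\item for $i_k=j\ne i$ and $k<k_{s+1}<k^+$, it multiplies $\hy_k$ by
\[
\Big(\frac{Y_s}{1+Y_s}\Big)^{-a_{ij}}=\Big(\frac{\tilde A_{s+1}/\tilde A_s}{A_{s+1}/A_s}\Big)^{a_{ij}}.
\]
\end{itemize}
The initial value at $k_s$ is $A_{s+1}\Pi_s/(A_{s-1}\Pi_{s+1})$. It equals $Y_1$ for $s=1$, and for $s>1$ its product with $1+Y_{s-1}$ is $Y_s$. The claim follows by induction.

At the end of the sequence, the $\hy$-variable attached to $\tilde A_{s+1}$, for $s\le p-2$, is
\[
Y_s^{-1}(1+Y_{s+1})=\frac{\tilde A_{s+2}\Pi_{s+1}}{\tilde A_s\Pi_{s+2}}=\sigma_1(\hy'_{k_{s+1}}).
\]
For $i_k\ne i$, the $\hy$-variable at $k$ is obtained from \eqref{inity} by replacing each $A_s$ by $\tilde A_s$, so it is $\sigma_1(\hy'_k)$. Thus $\sigma_1$ matches the initial seed for $w'$ with the mutated seed.

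\smallskip
{\bf Conclusion.} If $s_iv<v$, then $s_iv\le w'$ and $D(w\lambda,v\lambda)=\sigma_1D(w'\lambda,s_iv\lambda)$. If $s_iv>v$, then $v\le w'$ and $D(w\lambda,v\lambda)=x_1^{(v\lambda,\alpha_i)}\sigma_2D(w'\lambda,v\lambda)$. In both cases, by induction, $D(w\lambda,v\lambda)$ is a Laurent monomial in some cluster. It is a polynomial, and the variables of a cluster are pairwise non-proportional irreducible polynomials. So all exponents are nonnegative.
\end{proof}

\subsection{Commutation with unipotent minors}

Part (i) of the next lemma is due to Kashiwara, Kim, Oh and Park \cite{KKOP2}. One computation gives both parts.

\begin{lem}\label{lemLambda}
Let $v\le w$, let $\lambda$ be dominant and put $X=M(w\lambda,v\lambda)$.
\begin{enumerate}[(i)]
\item $X$ commutes with every simple $Y\in\C_{w,v}$, and $\Lambda(X,Y)=(w\lambda+v\lambda,|Y|)$.
\item If a simple $L\in\Cw$ with $v$-decomposition $(L',L'')$ commutes with $X$, then
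\[
\Lambda(X,L)=(w\lambda+v\lambda,|L|)-2(v\lambda,|L''|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $L\in\Cw$ and $Y\in\C_{w,v}$ be simple, and put $\gamma=|L''|$. Let $\ch^\gamma$ denote the part of the graded character made of the words having a suffix of weight $\gamma$. We write each such word as the tensor product of the complementary prefix and this suffix.

The suffixes of words of $L'$ and of $Y$ have weights in $vQ_+$. Those of $L''$ have weights in $\gamma+vQ_+$, since the prefixes have weights in $vQ_-$. So in a shuffle of words of $L'$, $L''$ and $Y$, a suffix of weight $\gamma$ consists exactly of the letters coming from $L''$. As $L$ is a quotient of $L'\circ L''$ whose restriction contains $L'\boxtimes L''$, we get $\ch^\gamma L=\ch L'\otimes\ch L''$, and then
\[
\ch^\gamma(Y\circ L)=\ch(Y\circ L')\otimes\ch L'',\qquad\ch^\gamma(L\circ Y)=q^{-(|Y|,\gamma)}\ch(L'\circ Y)\otimes\ch L''.
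\]
Consequently
\begin{equation}\label{mackey}
[L][Y]=q^c[Y][L]\quad\Longrightarrow\quad[L'][Y]=q^{c+(|Y|,\gamma)}[Y][L'].
\end{equation}

Take $L=M(w\lambda,\lambda)$. Then $L'=X$ and $\gamma=\lambda-v\lambda$, and Theorem~\ref{thmCw}(i) gives $c=-(w\lambda+\lambda,|Y|)$. So $[X][Y]=q^{-(w\lambda+v\lambda,|Y|)}[Y][X]$, which proves (i).

For (ii), take $Y=X$ in \eqref{mackey}. This gives $\Lambda(X,L)=\Lambda(X,L')-(v\lambda-w\lambda,\gamma)$, and (i) gives $\Lambda(X,L')=(w\lambda+v\lambda,|L|-\gamma)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For a simple $L\in\Cw$, let $\bc(L)=(c_1,\dots,c_r)$ be the vector of exponents in Theorem~\ref{thmchain}(i). Order $\Z^r$ by declaring a vector positive if its last nonzero entry is positive. By Proposition~\ref{propLyndon}(i), this corresponds to the lexicographic ordering of words. By \eqref{maxprod}, the highest word of $L_1\circ L_2$ has exponents $\bc(L_1)+\bc(L_2)$.

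\smallskip
{\bf The seed.} Put $X_k=M(w\rho,v_k\rho)$ for $0\le k<r$. By Theorem~\ref{thmchain}(ii),
\[
\bc(X_k)=(0,\dots,0,a_{k+1},\dots,a_r),\qquad a_l=(v_{l-1}\rho,\beta_l)>0 .
\]
If $k\le l$, Theorem~\ref{thmchain}(i) shows that the second member of a $v_k$-decomposition of $X_l$ is trivial. So $X_l\in\C_{w,v_k}$, and $X_k$ commutes with $X_l$ by Lemma~\ref{lemLambda}(i). By Proposition~\ref{propminor} and Theorem~\ref{thmCw}(iv), all the $X_k$ are monomials in the modules $M_1,\dots,M_r$ of one seed $t$.

The $r$ vectors $\bc(X_k)$ are linearly independent and are combinations of the $\bc(M_i)$. Hence the $\bc(M_i)$ are linearly independent, and each $M_i$ occurs in some $X_k$. So the cluster of $t$ is the one described in (ii).

\smallskip
{\bf The signs.} Fix an unfrozen index $j$ of $t$, and put $(d_1,\dots,d_r)=\sum_ib_{ij}\bc(M_i)$. This vector is nonzero because $B$ has full rank. Let $d_k$ be its last nonzero entry. By Theorem~\ref{thmCw}(ii), $\sum_ld_l\beta_l=\sum_ib_{ij}|M_i|=0$. If $(M_i',M_i'')$ is a $v_{k-1}$-decomposition of $M_i$, Theorem~\ref{thmchain}(i) gives
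\[
\sum_ib_{ij}|M''_i|=\sum_{l<k}d_l\beta_l=-d_k\beta_k .
\]
Let $\kappa\ge0$ be the exponent of $M_j$ in $X_{k-1}$. By Theorem~\ref{thmCw}(ii) and Lemma~\ref{lemLambda}(ii),
\[
-2\kappa=\sum_ib_{ij}\Lambda(X_{k-1},M_i)=2d_k(v_{k-1}\rho,\beta_k)=2d_ka_k .
\]
Hence $d_k<0$, that is,
\begin{equation}\label{negative}
\sum_ib_{ij}\bc(M_i)<0\qquad\text{for every unfrozen index }j .
\end{equation}

\smallskip
{\bf The ordering.} Extend $\bc$ to a homomorphism from the group of Laurent monomials of $t$ to $\Z^r$. It is injective, and by \eqref{negative} it reverses the dominance order. For a simple $L$, choose a cluster monomial $x^a$ such that $x^a[L]$ is a sum of cluster monomials of $t$. Taking highest words shows that $\bc(L)$ is the value of $\bc$ on the least monomial of the expansion of $[L]$. By Theorem~\ref{thmCw}(iii), $\bc(L)$ determines $L$.

So highest words define a total ordering of $\M$, for which $\bc(L_1\odot L_2)=\bc(L_1)+\bc(L_2)$. This proves (i). Inequality \eqref{negative} now says that $t$ is decreasing, which completes (ii). Finally, (iii) follows from Proposition~\ref{propunique}, since the cluster algebra has full rank and a reddening sequence.
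\end{proof}

\begin{ex}\label{exKron}
In type $A_1^{(1)}$, take $I=\{1<2\}$ and $w=s_2s_1s_2s_1$. The chain and the Lyndon words are
\[
e<s_1<s_1s_2<s_1s_2s_1<w,\qquad 1<112<11212<2 .
\]
The element $w$ has only one reduced expression. In the corresponding seed, the vectors $\bc(x_1),\dots,\bc(x_4)$ are
\[
(0,0,0,1),\quad(1,0,0,2),\quad(0,1,0,3),\quad(1,0,1,4),
\]
and we have $\hy_1=x_3/x_2^2$ and $\hy_2=x_1^2x_4/x_3^2$. So $\hmu_1=(-2,1,0,-1)<0$ and $\hmu_2=(1,-2,1,0)>0$, and this seed is not compatible. Mutation at $2$ replaces $x_2$ by $D(w\omega_1,s_1\omega_1)$. The new parameters $(0,-3,2,-1)$ and $(-1,2,-1,0)$ are both negative, and we obtain the seed of Theorem~\ref{mainthm}(ii).
\end{ex}

\section{Possible further developments}\label{secfurther}

Theorem~\ref{thmfinite} makes no assumption on the categorification, whereas Theorem~\ref{thminfinite} assumes that it is pointed. We do not know whether a categorification of full rank which has an admissible ordering is automatically pointed. If it is, then Conjecture~\ref{conj} characterizes finite type among all such categorifications.

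Theorem~\ref{mainthm} describes the decreasing seed of $\Cw$ by minors, but gives the increasing seed only as the end of a reddening sequence. In the situation of \cite{C1}, the increasing seed is made of the minors $D(v_k\omega_i,\omega_i)$. In general these need not belong to $\CC[N(w)]$, as Example~\ref{exA2} shows, and a direct description remains to be found.

\end{document}
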